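\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PW}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\brv}{\mathcal{L}^{\infty}(\Omega,\mathcal{F})}
\newcommand{\brvG}{\mathcal{L}^{\infty}(\Omega,\mathcal{G})}
\newcommand{\hg}{\widehat{g}}
\newcommand{\tg}{\widetilde{g}}
\newcommand{\cm}{\mathfrak{m}(f|\mathcal{G})}
\newcommand{\snorm}[1]{\|#1\|_{\infty}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

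\begin{document}

\title{On the Existence of Conditional Chisini Means:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Doldi and Maggis (2022) proved that a monotone, quasilinear and pointwise continuous functional $T$ has essentially unique conditional Chisini means at every bounded random variable satisfying a pasting and a boundedness condition. Their argument first builds an additive representation of $T$ from Debreu's theorem. We prove the same result, under the same hypotheses, without any representation and without constructing any measure. The mean is obtained as a maximal subsolution, by applying one elementary maximality lemma twice: to a family of random variables and to a family of events.
\end{abstract}

\parindent=0em
\section{Introduction}

Chisini \cite{Ch29} proposed to define a \textit{mean} by the quantity it has to preserve. If that quantity is a function $T$ of the data $x_1,\ldots,x_n$, a mean is a number $\mathfrak{m}$ which can replace all the data at once:
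\[T(\mathfrak{m},\ldots,\mathfrak{m})=T(x_1,\ldots,x_n).\]
Sums lead to the arithmetic mean, and products of positive numbers lead to the geometric one.

\medskip

Doldi and Maggis \cite{DM22} studied the conditional form of this idea. Let $T$ be a real functional on the bounded random variables of a measurable space $(\Omega,\Fcal)$, and let $\Gcal\subseteq\Fcal$ be a $\sigma$-algebra. A conditional Chisini mean of $f$ is a bounded $\Gcal$-measurable solution $g$ of
\begin{equation}\label{eq:main}
T(g\ind_A)=T(f\ind_A)\quad\forall\,A\in\Gcal.
\end{equation}
For $T=E_{\PW}[\,\cdot\,]$ this is the definition of conditional expectation. In general $T$ is nonlinear and no probability is given. The main theorem of \cite{DM22}, restated below as Theorem \ref{thm:main}, gives sufficient conditions for \eqref{eq:main} to have an essentially unique solution.

\medskip

The proof in \cite{DM22} makes the problem additive before solving it. Following Wakker and Zank \cite{WZ99}, it applies Debreu's theorem \cite{De60} on finite partitions, matches the resulting representations along refinements, and extends them from simple to bounded random variables. It then constructs from these a probability and a family of signed measures, and concludes with the Hahn decomposition and an essential supremum. Since Debreu's theorem needs three relevant events, a separate argument covers the remaining cases. Berton, Doldi and Maggis \cite{BDM24} later derived an explicit formula for the mean under the Sure-Thing Principle on the whole of $\Fcal$. Their formula also rests on an additive representation, and their general existence statement \cite[Proposition 9]{BDM24} invokes \cite{DM22}.

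Related problems appear in Measure Theory. Brunk and Johansen \cite{BJ70} construct conditional generalized means from a given family of signed measures. Graf \cite{Gr80} and Ouyang and Li \cite{OL23} prove Radon--Nikodym theorems for the Choquet integral, in which a decomposition property of Hahn type is one of the conditions.

\medskip

In this paper we show that additivity is not needed. The usual proofs of the Hahn and Radon--Nikodym theorems \cite[\S29 and \S31]{Ha50} use it to combine inequalities on disjoint events and to select an almost largest object. The hypotheses of \cite{DM22} give the first operation directly (Lemma \ref{lem:paste}), and $T$ itself can guide the second (Lemma \ref{lem:max}). The resulting proof has no case distinction on $\Gcal$, and the only theorem it quotes is the Intermediate Value Theorem.

The ingredients have known sources. The search for a maximal subsolution is classical \cite[\S31]{Ha50} and is also the last step of \cite{DM22}. Lemma \ref{lem:max} is an instance of the ordering principle of Br\'ezis and Browder \cite{BB76}, and its application to events adapts the exhaustion argument behind the Hahn decomposition. Lemmas \ref{lem:mono} and \ref{lem:paste} and the uniqueness argument have counterparts in \cite{DM22}. All of these are proved here in full. Our contribution is the observation that they suffice.

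\section{Notations and preliminaries}\label{sec:prelim}

We fix $(\Omega,\Fcal)$ and a $\sigma$-algebra $\Gcal\subseteq\Fcal$. The spaces $\brv$ and $\brvG$ consist of the bounded real functions on $\Omega$ which are measurable for $\Fcal$ and $\Gcal$ respectively. They carry the pointwise order and the sup norm $\snorm{\cdot}$. We identify numbers with constant functions, and we write $\ind_A$ for the indicator of $A$ and $A^c$ for $\Omega\setminus A$. The following notions are those of \cite{DM22}.

\begin{definition}
Let $T:\brv\to\R$. An event $N\in\Gcal$ is irrelevant, written $N\in\Ncal_\Gcal$, if $T(g)=T(h)$ whenever $g,h\in\brvG$ agree outside $N$.\footnote{Equivalently, $T(g_1+g_2\ind_N)=T(g_1)$ for all $g_1,g_2\in\brvG$, which is the form used in \cite{DM22}.} Three properties concern the restriction of $T$ to $\brvG$.
\begin{description}
\item[($\Gcal$-Mo)] Monotonicity: $T(x\ind_A+g\ind_{A^c})<T(y\ind_A+g\ind_{A^c})$ for all reals $x<y$, all $A\in\Gcal\setminus\Ncal_\Gcal$ and all $g\in\brvG$.
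\item[($\Gcal$-QL)] Quasilinearity: for $g_1,g_2\in\brvG$ and $A\in\Gcal$, the inequality
\[T(g_1\ind_A+g\ind_{A^c})\leq T(g_2\ind_A+g\ind_{A^c})\]
holds for every $g\in\brvG$ as soon as it holds for one.
\item[($\Gcal$-PC)] Pointwise continuity: $T(g_n)\to T(g)$ whenever a norm bounded sequence $(g_n)_n\subseteq\brvG$ converges pointwise to $g$.
\end{description}
Two further properties refer to a given $f\in\brv$.
\begin{description}
\item[($\Gcal$-PS)] Pasting at $f$: if $A,B\in\Gcal$ are disjoint and $x,y\in\R$ satisfy $T(f\ind_A)=T(x\ind_A)$ and $T(f\ind_B)=T(y\ind_B)$, then $T(f\ind_{A\cup B})=T(x\ind_A+y\ind_B)$.
\item[($\Gcal$-NB)] Norm boundedness at $f$: $T(-\snorm{f}\ind_A)\leq T(f\ind_A)\leq T(\snorm{f}\ind_A)$ for all $A\in\Gcal$.
\end{description}
\end{definition}

We shall need two basic facts, whose short proof is in Appendix \ref{app}.

\begin{lemma}\label{lem:mono}
Suppose that $T$ satisfies ($\Gcal$-Mo) and ($\Gcal$-PC).
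\begin{enumerate}[(i)]
\item Finite and countable unions of irrelevant events are irrelevant.
\item If $g,h\in\brvG$ and $g\leq h$, then $T(g)\leq T(h)$. If moreover $T(g)=T(h)$, then $\{g<h\}\in\Ncal_\Gcal$.
\end{enumerate}
\end{lemma}

\section{Statement of the main result}\label{sec:main}

\begin{definition}[Conditional Chisini mean]
For $f\in\brv$ we denote by $\cm$ the set of all $g\in\brvG$ which solve \eqref{eq:main}.
\end{definition}

\begin{theorem}[{Doldi and Maggis \cite[Theorem 3.2]{DM22}}]\label{thm:main}
Let $T:\brv\to\R$ satisfy ($\Gcal$-Mo), ($\Gcal$-QL) and ($\Gcal$-PC), and let ($\Gcal$-PS) and ($\Gcal$-NB) hold at $f\in\brv$. Then $\cm$ contains an element $\hg$, and $\{\hg\neq\tg\}\in\Ncal_\Gcal$ for every $\tg\in\cm$.
\end{theorem}

The normalization $T(0)=0$ adopted in \cite{DM22} will play no role. Nor does it matter that the constant in ($\Gcal$-NB) is $\snorm{f}$, and this gives an exact criterion for solvability.

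\begin{corollary}\label{cor:iff}
Let $T$ satisfy ($\Gcal$-Mo), ($\Gcal$-QL) and ($\Gcal$-PC), and let $f\in\brv$. Then $\cm\neq\emptyset$ if and only if ($\Gcal$-PS) holds at $f$ and, for some $M\geq0$,
\begin{equation}\label{eq:bound}
T(-M\ind_A)\leq T(f\ind_A)\leq T(M\ind_A)\quad\forall\,A\in\Gcal.
\end{equation}
\end{corollary}

\section{Proofs of Section \ref{sec:main}}

The next assumption is in force in Sections \ref{sec:lemmas} and \ref{sec:proof}. Under the hypotheses of Theorem \ref{thm:main} it holds with $M=\snorm{f}$.

\begin{assumption}\label{ass}
$T$ satisfies ($\Gcal$-Mo), ($\Gcal$-QL) and ($\Gcal$-PC). The random variable $f\in\brv$ and the constant $M\geq0$ are such that ($\Gcal$-PS) holds at $f$ and \eqref{eq:bound} is true.
\end{assumption}

\subsection{Pasting and maximal elements}\label{sec:lemmas}

\begin{lemma}[Pasting]\label{lem:paste}
Let $g\in\brvG$ and let $A,B\in\Gcal$ be disjoint. If the inequality $T(g\ind_E)\leq T(f\ind_E)$ holds for $E=A$ and for $E=B$, then it holds for $E=A\cup B$. The same is true for the reverse inequality.
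\end{lemma}

\begin{proof}
By ($\Gcal$-PC), the map $x\mapsto T(x\ind_E)$ is continuous for each $E\in\Gcal$. Hence \eqref{eq:bound} and the Intermediate Value Theorem give $x,y\in\R$ with $T(x\ind_A)=T(f\ind_A)$ and $T(y\ind_B)=T(f\ind_B)$. The hypothesis now reads $T(g\ind_A)\leq T(x\ind_A)$ and $T(g\ind_B)\leq T(y\ind_B)$. Applying ($\Gcal$-QL) on $A$, then ($\Gcal$-QL) on $B$, and finally ($\Gcal$-PS), we get
\[T(g\ind_A+g\ind_B)\leq T(x\ind_A+g\ind_B)\leq T(x\ind_A+y\ind_B)=T(f\ind_{A\cup B}).\]
The argument is unchanged if all the inequalities are reversed.
\end{proof}

\begin{lemma}[Maximal elements]\label{lem:max}
Let $\Kcal\subseteq\brvG$ be nonempty, norm bounded and closed under pointwise limits of nondecreasing sequences. Then there is $g\in\Kcal$ such that $\{g<h\}\in\Ncal_\Gcal$ for every $h\in\Kcal$ with $h\geq g$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mono}, $T$ is monotone, and hence bounded on $\Kcal$. Starting from any $g_0\in\Kcal$, choose recursively $g_n\in\Kcal$ with $g_n\geq g_{n-1}$ and
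\[T(g_n)\geq\sup\{T(h)\mid h\in\Kcal,\ h\geq g_{n-1}\}-\tfrac1n.\]
Let $g=\lim_n g_n\in\Kcal$. If $h\in\Kcal$ and $h\geq g$, then $h$ takes part in each supremum, so that $T(g)\leq T(h)\leq T(g_n)+\frac1n\leq T(g)+\frac1n$ for all $n$. Thus $T(h)=T(g)$, and Lemma \ref{lem:mono}(ii) gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\textit{Step 1: a maximal subsolution.} Consider
\[\Scal:=\{g\in\brvG\mid \snorm{g}\leq M\text{ and }T(g\ind_A)\leq T(f\ind_A)\ \forall\,A\in\Gcal\}.\]
This set contains $-M$ by \eqref{eq:bound}, and it is closed under pointwise limits by ($\Gcal$-PC). Let $\hg\in\Scal$ be given by Lemma \ref{lem:max}. Fix $B\in\Gcal$ and $\varepsilon>0$, and set $h:=\min(\hg+\varepsilon,M)$. We shall prove that
\begin{equation}\label{eq:goal}
T(f\ind_B)\leq T(h\ind_B).
\end{equation}
As $\varepsilon\downarrow0$ we have $h\to\hg$ uniformly, so \eqref{eq:goal} and ($\Gcal$-PC) yield $T(f\ind_B)\leq T(\hg\ind_B)$. The opposite inequality holds because $\hg\in\Scal$, and therefore $\hg\in\cm$.

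\medskip

\textit{Step 2: a maximal event.} Consider
\[\Dcal:=\{E\in\Gcal\mid E\subseteq B\text{ and }T(f\ind_E)\leq T(h\ind_E)\}.\]
Clearly $\emptyset\in\Dcal$. Suppose that $E_n\in\Dcal$ and $E_n\uparrow E$. The random variable $h\ind_{E_n}+M\ind_{E\setminus E_n}$ satisfies the reverse inequality of Lemma \ref{lem:paste} on $E_n$ by the definition of $\Dcal$, and on $E\setminus E_n$ by \eqref{eq:bound}. Hence, using ($\Gcal$-PC) for the limit,
\[T(f\ind_E)\leq T(h\ind_{E_n}+M\ind_{E\setminus E_n})\longrightarrow T(h\ind_E),\]
so that $E\in\Dcal$. We may thus apply Lemma \ref{lem:max} to $\{\ind_E\mid E\in\Dcal\}$. It gives $D\in\Dcal$ such that $E\setminus D\in\Ncal_\Gcal$ for every $E\in\Dcal$ containing $D$. We put $P:=B\setminus D$ and claim that
\begin{equation}\label{eq:positive}
T(h\ind_C)\leq T(f\ind_C)\quad\forall\,C\in\Gcal,\ C\subseteq P.
\end{equation}
If $C\notin\Dcal$, this follows from the definition of $\Dcal$. If $C\in\Dcal$, then $D\cup C\in\Dcal$ by Lemma \ref{lem:paste}. So $C$ is irrelevant, and $T(h\ind_C)=T(-M\ind_C)\leq T(f\ind_C)$ by \eqref{eq:bound}.

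\medskip

\textit{Step 3: proof of \eqref{eq:goal}.} Let $g:=h\ind_P+\hg\ind_{P^c}$, so that $-M\leq\hg\leq g\leq M$. For $A\in\Gcal$, the inequality $T(g\ind_E)\leq T(f\ind_E)$ holds for $E=A\cap P$ by \eqref{eq:positive}, and for $E=A\setminus P$ because $\hg\in\Scal$. By Lemma \ref{lem:paste} it holds for $E=A$. Thus $g\in\Scal$, and by the choice of $\hg$ the event
\[\{\hg<g\}=P\cap\{\hg<M\}\]
is irrelevant. Outside this event $M\ind_P$ and $h\ind_P$ agree, so \eqref{eq:bound} gives
\[T(f\ind_P)\leq T(M\ind_P)=T(h\ind_P).\]
Hence both $P$ and $D$ belong to $\Dcal$. By Lemma \ref{lem:paste} so does $B=P\cup D$, which is \eqref{eq:goal}.

\medskip

\textit{Step 4: uniqueness.} Let $\tg\in\cm$ and $A:=\{\hg<\tg\}$. Then $\hg\ind_A\leq\tg\ind_A$, with strict inequality exactly on $A$, while $T(\hg\ind_A)=T(f\ind_A)=T(\tg\ind_A)$. By Lemma \ref{lem:mono}(ii), $A\in\Ncal_\Gcal$. In the same way $\{\tg<\hg\}\in\Ncal_\Gcal$, and Lemma \ref{lem:mono}(i) gives $\{\hg\neq\tg\}\in\Ncal_\Gcal$.\qed

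\subsection{Proof of Corollary \ref{cor:iff}}

Sufficiency has just been proved, since only Assumption \ref{ass} was used. Conversely, let $g\in\cm$. Lemma \ref{lem:mono}(ii) gives \eqref{eq:bound} with $M=\snorm{g}$. If $A,B,x,y$ are as in ($\Gcal$-PS), then $T(g\ind_A)=T(x\ind_A)$ and $T(g\ind_B)=T(y\ind_B)$. Using ($\Gcal$-QL) in both directions, first on $A$ and then on $B$, we obtain
\[T(f\ind_{A\cup B})=T(g\ind_A+g\ind_B)=T(x\ind_A+g\ind_B)=T(x\ind_A+y\ind_B).\]
Thus ($\Gcal$-PS) holds at $f$.\qed

\appendix
\section{Appendix: auxiliary results}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:mono}]
(i) Since $\emptyset\in\Ncal_\Gcal$, it is enough to consider a sequence $(N_n)_{n\geq1}\subseteq\Ncal_\Gcal$. Let $g,h\in\brvG$ agree outside $\bigcup_nN_n$. Put $g_0=g$, and let $g_n$ equal $h$ on $N_1\cup\dots\cup N_n$ and $g$ elsewhere. As $g_n$ and $g_{n-1}$ agree outside $N_n$, we have $T(g_n)=T(g)$ for all $n$. The sequence is norm bounded and converges pointwise to $h$, so $T(h)=T(g)$ by ($\Gcal$-PC).

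\medskip

(ii) Suppose first that $g\leq h$ are simple, and take a finite partition in $\Gcal$ on whose cells both are constant. We pass from $g$ to $h$ by raising the value on one cell at a time. Each change leaves $T$ unaltered if the cell is irrelevant, and increases $T$ otherwise, by ($\Gcal$-Mo). Hence $T(g)\leq T(h)$. In general, apply this to the simple functions $\lfloor ng\rfloor/n\leq\lfloor nh\rfloor/n$ and let $n\to\infty$, using ($\Gcal$-PC).

Assume now that also $T(g)=T(h)$. For rationals $p<q$ let $A=\{g\leq p\}\cap\{h\geq q\}$. Then
\[g\ \leq\ p\ind_A+g\ind_{A^c}\ \leq\ q\ind_A+g\ind_{A^c}\ \leq\ h,\]
so $T$ takes the same value at all four random variables, and ($\Gcal$-Mo) forces $A\in\Ncal_\Gcal$. The event $\{g<h\}$ is the union of these countably many sets, and is therefore irrelevant by (i).
\end{proof}

\end{document}
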